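\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}\allowdisplaybreaks

\title{\Large\bfseries The best constants in the Hellinger chain rule and in the
predictable bound for the variation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how far apart two probability measures on a filtered space can be, given
the expectation $B$ of their Hellinger process under one of them. The squared Hellinger
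distance is at most $C_*B$, where $C_*=2.9641\ldots$ is given by an explicit formula.
This is the best constant in Jayram's approximate chain rule. The squared variation
distance is at most $eB$, and $e$ is the best constant in the inequality of Kabanov,
Liptser and Shiryaev. We also find the exact lower bound for $B$ in terms of the error
probabilities of a test, and the best constants for Hellinger integrals of every order.
\end{abstract}

\section{Introduction}\label{sec-1}

The law of a stochastic process is usually specified locally, by transition
probabilities, a drift or a jump intensity. A basic problem is to decide from such data
how close two laws $P$ and $Q$ are on the whole time interval. For the relative entropy
the chain rule gives an exact answer, but the entropy can be infinite for measures which
are almost identical. In that situation one works with the squared Hellinger distance and
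the variation distance,
$$
  H^2(P,Q)=1-\int\sqrt{dP\,dQ},\qquad \delta(P,Q)=\sup_A|P(A)-Q(A)|.
$$

Suppose first that $P$ and $Q$ are laws of a sequence $(X_1,\dots,X_n)$ with values in
standard Borel spaces, and let $P_k$ and $Q_k$ be the conditional laws of $X_k$ given
$X_1,\dots,X_{k-1}$. For product measures $1-H^2$ is multiplicative, a fact which
underlies Kakutani's theorem \cite{Ka}, and so $H^2$ is subadditive. For dependent
sequences subadditivity fails, but it survives up to a constant which does not depend
on $n$:
\begin{equation}\label{e:chain}
  H^2(P,Q)\le C\;\E_P\bigg[\sum_{k=1}^n H^2(P_k,Q_k)\bigg].
\end{equation}
This \emph{approximate chain rule} comes from the work of Jayram \cite{Ja} on multi-party
communication, which gives
$$
  C=\prod_{j\ge1}(1-2^{-j})^{-1}=3.46\ldots
$$
In the form \eqref{e:chain} it appears in \cite[Lemma A.13]{FKQR} with a logarithmic
loss, and in \cite[Lemma D.2]{FHQR}, where it is deduced from Jayram's theorem, with
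$C=7$. It is useful because the expectation involves only one of the two measures; see
\cite{BCW,ZN} for recent applications to testing and to bandit problems.

In the theory of semimartingales the sum in \eqref{e:chain} is known as the Hellinger
process. Let $(\Omega,\FF)$ be a measurable space with a right-continuous filtration
$(\FF_t)_{t\ge0}$ which generates $\FF$, and let $P$ and $Q$ be probability measures which
agree on $\FF_0$. Put $R=\frac12(P+Q)$ and write $z$ and $z'=2-z$ for the c\`adl\`ag
density processes of $P$ and $Q$ with respect to $R$. For $0<\alpha<1$ set
$$
  Y_t=z_t^{1-\alpha}(z'_t)^{\alpha},\qquad
  D_\alpha=1-\E_R[Y_\infty]=1-\int (dP)^{1-\alpha}(dQ)^\alpha .
$$
A \emph{Hellinger process of order $\alpha$} is a predictable increasing process $h$ with
$h_0=0$ such that
\begin{equation}\label{e:hellinger-process}
  Y_t+\int_0^tY_{u-}\,dh_u\quad\text{is an $R$-martingale.}
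\end{equation}
Such a process always exists, cf.\ \cite[Section IV.1]{JS}, where $\alpha$ and $1-\alpha$
are interchanged. We fix any version and write
$$
  B_\alpha=\E_P[h_\infty],\qquad B=B_{1/2}.
$$
For sequences we take $\FF_t=\sigma(X_k:k\le t)$ and
$h_t=\sum_{k\le t}D_\alpha(P_k,Q_k)$, so that \eqref{e:chain} reads $H^2\le CB$. If the
sequence is finite and $\{0,1\}$-valued, we speak of a \emph{binary model}.

In the general setting Kabanov, Liptser and Shiryaev \cite{KLS} proved that
\begin{equation}\label{e:kls}
  \delta(P,Q)^2\le 4B,
\end{equation}
see also \cite[Section V.4]{JS}. Predictable bounds for distances of Hellinger type can
be found in \cite{DV}.

To our knowledge, the best constants in \eqref{e:chain} and \eqref{e:kls} have not been
determined before. They cannot be read off from diffusions. If $P$ is Wiener measure and
$Q$ adds a bounded drift on a finite interval, then $4B$ is the relative entropy of $P$
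with respect to $Q$, and the classical entropy bounds give $H^2\le2B$ and
$\delta^2\le 2B$. Both best constants turn out to be larger than $2$, and the extremal
cases come from changing the intensity of a single jump. Our first theorem concerns the
chain rule.

\begin{thm}\label{t:1}
  Let
  $$
    C_*=\min_{\xi>0}\ \frac{e^{\xi^2/2}}{\xi}\bigg(1+\int_0^\xi e^{-t^2/2}\,dt\bigg)
       =2.9641\ldots
  $$
  Then $H^2(P,Q)\le C_*B$. No smaller constant works for all binary models. In
  particular, $C_*$ is the least $C$ for which \eqref{e:chain} holds for all $n$.
\end{thm}

For the variation distance we obtain the whole optimal curve. Let $\omega=0.5671\ldots$ be
the solution of $\omega e^\omega=1$ and put $\delta_0=\omega^{-1}-1=0.7632\ldots$ Define a
continuous increasing bijection $\Psi$ of $[0,1]$ by
$$
  \Psi(d)=d\log(1+d)\quad(0\le d\le\delta_0),\qquad
  \Psi(te^{1-t})=t\quad(1-\omega\le t\le1).
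$$

\begin{thm}\label{t:2}
  \begin{enumerate}
  \item[\upshape(a)] For all $A\in\FF$ and $0\le x\le y\le1$ with $y>0$,
    \begin{equation}\label{e:test}
      2B\ge(1-x)\bigg(\frac{e^{x-y}}{y}\,Q(A)-P(A)\bigg)-\frac{(1-y)^2}{y}.
    \end{equation}
    Conversely, for all $0<a<b<1$ there are $x,y$ and a sequence of binary models and
    events along which $P(A)\to a$, $Q(A)\to b$, and both sides of \eqref{e:test} have
    the same limit.
  \item[\upshape(b)] $\Psi(\delta(P,Q))\le2B$. For every $d\in[0,1]$ there is a sequence
    of binary models along which $\delta(P,Q)\to d$ and $2B\to\Psi(d)$.
  \item[\upshape(c)] $\delta(P,Q)^2\le eB$. No constant smaller than $e$ works for all
    binary models.
  \end{enumerate}
\end{thm}

For a general order $\alpha$ the best constant is described by a differential equation.
Throughout the paper $p=1/\alpha$ and
$$
  \kappa(r)=\frac{p(1-r)}{1-r^p}\quad(r\ge0,\ r\neq1),\qquad \kappa(1)=1 .
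$$
Consider for $s\ge1$ the initial value problem
\begin{equation}\label{e:ode}
  g'(s)=s^{p-1}\kappa(r(s)),\qquad
  r(s)=s\bigg(\frac{s-1}{g(s)}\bigg)^{1/(p-1)},\qquad g(1)=1.
\end{equation}

\begin{thm}\label{t:3}
  Let $0<\alpha<1$. Problem \eqref{e:ode} has a unique solution, and
  $C_\alpha=\inf\{s\ge1:r(s)=1\}$ is finite. We have $D_\alpha\le C_\alpha B_\alpha$, and
  no smaller constant works for all binary models.
\end{thm}

Jayram's argument is based on the Hilbert space geometry of square roots of densities. We
use instead Burkholder's method of special functions \cite{Bu,Os}. In Section~\ref{sec-2}
we show that a function gives a lower bound for $B_\alpha$ if it is the envelope of a
suitable family of curves, which are parabolas when $\alpha=\frac12$.
Section~\ref{sec-3} contains the examples needed for all statements on optimality.
Theorem~\ref{t:3} is the combination of Lemma~\ref{l:ode} and
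Propositions~\ref{p:upper} and \ref{p:lower} in Section~\ref{sec-4}.
Theorems~\ref{t:1} and \ref{t:2} are proved in Section~\ref{sec-5}.

\section{Admissible functions and the Hellinger process}\label{sec-2}

Fix $\alpha\in(0,1)$ and let $Z_t=(z_t'/z_t)^\alpha$. Since $z+z'=2$, this is a c\`adl\`ag
process with values in $[0,\infty]$, it starts at $1$, and it has a limit $Z_\infty$. At
every stopping time it is finite $P$-a.s. Let $S\le T\le\infty$ be stopping times and let
$F\ge0$ be bounded and $\FF_S$-measurable. Then
\begin{equation}\label{e:ZY}
  \E_P[FZ_T]=\E_R[FY_T].
\end{equation}
A non-negative martingale stays at zero once it gets there, and so
\begin{equation}\label{e:super}
  \E_P[FZ_T^p]=\E_R[Fz_T';\,z_T>0]\le\E_R[Fz_T';\,z_S>0]=\E_P[FZ_S^p].
\end{equation}
We will also use that
\begin{equation}\label{e:terminal}
  \E_P[Z_\infty]=1-D_\alpha,\qquad
  \E_P[Z_\infty^p;A]=Q(A\cap\{z_\infty>0\})\le Q(A),\quad A\in\FF .
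\end{equation}

\begin{defn}\label{d:adm}
  A bounded continuous function $w:[0,\infty)\to\R$ is \emph{admissible} if there are
  functions
  $$
    q_s(v)=\theta(s)+sv-\beta(s)v^p,\qquad s>0,\ v\ge0,
  $$
  with $\beta\ge0$ Borel measurable, such that $q_s\le w$ on $[0,\infty)$ and
  $q_s(1/s)=w(1/s)$ for every $s>0$.
\end{defn}

\begin{prop}\label{p:verify}
  If $w$ is admissible, then for every $c>0$
  \begin{equation}\label{e:verify}
    w(c)\le\E_P[w(cZ_\infty)]+B_\alpha .
  \end{equation}
\end{prop}

\begin{proof}
  For $n\ge2$ let $T_n=n\wedge\inf\{t:Z_t<1/n\}$. Fix $j\ge1$ and set
  $$
    S_i=(i2^{-j})\wedge T_n,\qquad F_i=\mathbf 1_{\{S_i<T_n\}}\,Z_{S_i}^{-1},
  $$
  with $F_i=0$ outside $\{S_i<T_n\}$. Then $0\le F_i\le n$. On $\{S_i<T_n\}$ we have
  $0<Z_{S_i}<\infty$ $P$-a.s., and Definition~\ref{d:adm} with $s=1/(cZ_{S_i})$ gives
  $$
    w(cZ_{S_{i+1}})-w(cZ_{S_i})
    \ge F_i\,(Z_{S_{i+1}}-Z_{S_i})-\beta(s)c^p\,(Z^p_{S_{i+1}}-Z^p_{S_i}).
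  $$
  On the complement all increments vanish. Take $P$-conditional expectations given
  $\FF_{S_i}$. The factor $\beta(s)$ is finite, non-negative and $\FF_{S_i}$-measurable,
  so by \eqref{e:super} the last term can then be dropped.

  Let $K_t=\int_0^tY_{u-}\,dh_u$; by \eqref{e:hellinger-process}, $\E_R[K_t]\le1$. Taking
  expectations, summing over $i$, and using \eqref{e:ZY} and optional stopping, we get
  \begin{align*}
    w(c)-\E_P[w(cZ_{T_n})]
    &\le\sum_i\E_R\big[F_i\,(Y_{S_i}-Y_{S_{i+1}})\big]\\
    &=\E_R\bigg[\int_0^{T_n}\sum_iF_i\mathbf 1_{(S_i,S_{i+1}]}(u)\,dK_u\bigg].
  \end{align*}
  The integrand is bounded by $n$ and converges to $1/Z_{u-}$ on $(0,T_n]$ as
  $j\to\infty$. On this interval $Y_{u-}/Z_{u-}=z_{u-}$. By dominated convergence,
  $$
    w(c)-\E_P[w(cZ_{T_n})]\le\E_R\bigg[\int_0^\infty z_{u-}\,dh_u\bigg]
    =\E_R[z_\infty h_\infty]=B_\alpha .
  $$
  The first equality holds because $h$ is predictable and $z_-$ is the predictable
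  projection of $z_\infty$.

  It remains to check that $Z_{T_n}\to Z_\infty$ $P$-a.s. If $\inf_tZ_t>0$, then $T_n=n$
  for large $n$. Otherwise $\inf_tz_t'=0$, hence $z'_\infty=0$ and $Z_\infty=0$, and
  $Z_{T_n}\le\max\{1/n,Z_n\}\to0$. As $w$ is bounded and continuous, \eqref{e:verify}
  follows.
\end{proof}

\section{Models with a single jump}\label{sec-3}

Let $\ell:[0,1]\to[0,1]$ have at most finitely many discontinuities, and put
$$
  G(t)=\exp\bigg(-\int_t^1\ell(u)\,\frac{du}u\bigg),\qquad0<t\le1 .
$$
For every $n$ we define a binary model with $n$ bits, which are labelled $n,n-1,\dots,1$
in the order in which they are observed. As long as only zeros have been seen, bit $j$
equals $1$ with probability $1/j$ under $P$ and with probability $\ell(j/n)/j$ under $Q$.
After the first $1$ all bits are zero under both measures. Let $J$ be the label of the
first $1$, with $J=0$ if there is none. Under $P$, the variable $J$ is uniform on
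$\{1,\dots,n\}$.

\begin{lemma}\label{l:jump}
  For these models and every $a\in(0,1)$ we have, as $n\to\infty$,
  \begin{gather}
    P(J\le na)\to a,\qquad Q(J\le na)\to G(a),\label{e:jump-1}\\
    1-D_\alpha\to\int_0^1\bigg(\frac{\ell(t)G(t)}t\bigg)^\alpha dt,\qquad
    B_\alpha\to\int_0^1\big(1-\alpha+\alpha\ell(t)-\ell(t)^\alpha\big)\,dt.
    \label{e:jump-2}
  \end{gather}
\end{lemma}

\begin{proof}
  Write $\ell_j=\ell(j/n)$. Then $P(J\le j)=j/n$ and
  $$
    G_{n,j}:=Q(J\le j)=\prod_{i=j+1}^n\Big(1-\frac{\ell_i}i\Big).
  $$
  If $j/n\to t>0$, then $\log G_{n,j}=-\sum_{i>j}\ell_i/i+O(1/j)\to\log G(t)$. This
  proves \eqref{e:jump-1}. Since $Q(J=j)=G_{n,j}\ell_j/j$,
  $$
    1-D_\alpha=\frac1n\sum_{j=1}^n\bigg(\frac{\ell_jG_{n,j}}{j/n}\bigg)^\alpha .
  $$
  With $j=\lceil nt\rceil$ this is the integral of a step function bounded by
  $t^{-\alpha}$, so the first limit in \eqref{e:jump-2} follows by dominated convergence.

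  The conditional laws of bit $j$ can differ only on $\{J\le j\}$. Therefore
  $$
    B_\alpha=\sum_{j=1}^n\frac jn\bigg(1-\frac{\ell_j^\alpha}j
      -\Big(1-\frac1j\Big)^{1-\alpha}\Big(1-\frac{\ell_j}j\Big)^\alpha\bigg)
    =\frac1n\sum_{j=1}^n\Big(1-\alpha+\alpha\ell_j-\ell_j^\alpha+O(1/j)\Big).
  $$
  The error terms are uniform in $\ell_j\in[0,1]$ and contribute $O(n^{-1}\log n)$. What
  remains is a Riemann sum.
\end{proof}

\section{Hellinger integrals of arbitrary order}\label{sec-4}

The function $\kappa$ is continuously differentiable on $[0,\infty)$, and $1/\kappa(r)$ is
the average of $t^{p-1}$ over the interval between $r$ and $1$. Hence
\begin{equation}\label{e:kappa}
  0<\kappa(r)\le\kappa(0)=p\quad(r\ge0),\qquad r^{p-1}\kappa(r)\le1\quad(0\le r\le1).
\end{equation}

\begin{lemma}\label{l:ode}
  Problem \eqref{e:ode} has a unique solution on $[1,\infty)$, and $1<C_\alpha<\infty$.
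\end{lemma}

\begin{proof}
  The right-hand side of the equation is continuous on $\{s\ge1,\,g>0\}$, locally
  Lipschitz in $g$, and lies in $(0,ps^{p-1}]$. So there is a unique global solution, and
  $1\le g(s)\le s^p$. Since $r(1)=0$, we have $C_\alpha>1$. Suppose that $r(s)<1$ for all
  $s$. From
  $$
    r(s)^{p-1}=\frac{(s-1)s^{p-1}}{g(s)}\ge1-\frac1s
  $$
  we get $r(s)\to1$ as $s\to\infty$. Then $g'(s)\sim s^{p-1}$, so $g(s)\sim s^p/p$ and
  $r(s)^{p-1}\to p>1$. This is a contradiction.
\end{proof}

For the rest of this section write $C=C_\alpha$. We keep the solution $g$ on $[1,C]$ and
extend it continuously to $(0,\infty)$ by
$$
  g(s)=s^p\quad(s\le1),\qquad g(s)=(s-1)s^{p-1}\quad(s\ge C).
$$
For all $s>0$ set
$$
  m(s)=\bigg(\frac{(s-1)^+}{g(s)}\bigg)^{1/(p-1)},\qquad r(s)=s\,m(s).
$$
Thus $r=0$ on $(0,1]$, $0<r<1$ on $(1,C)$, and $r=1$ on $[C,\infty)$. Because
$\kappa(0)=p$, the equation $g'=s^{p-1}\kappa(r)$ holds on the whole of $(0,C)$. Define
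\begin{equation}\label{e:q}
  q_s(v)=m+s(v-m)-\frac gp\,(v^p-m^p),\qquad m=m(s),\ g=g(s),
\end{equation}
and let $w(v)=q_{1/v}(v)$ for $v>0$ and $w(0)=0$.

\begin{lemma}\label{l:w}
  The function $w$ is admissible. Moreover, $w(v)=v$ for $v\le1/C$, and $w(v)<v$ for
  $v>1/C$.
\end{lemma}

\begin{proof}
  For $s\ge1$ the function $q_s(v)-v$ is strictly concave, and it vanishes together with
  its derivative at $v=m(s)$. For $s\le1$ we have $m=0$ and $q_s(v)=sv-(sv)^p/p$. In both
  cases
  \begin{equation}\label{e:q-below}
    q_s(v)\le v,\quad\text{with equality exactly for }v=m(s).
  \end{equation}
  As $m(s)=1/s$ exactly for $s\ge C$, the second assertion follows. The function $w$ is
  continuous and equals $1-1/p$ on $[1,\infty)$, so it is bounded. We have to show that
  $q_s(v)\le w(v)$ for all $s$ and $v$. For $v\le1/C$ this is \eqref{e:q-below}, so let
  $v>1/C$.

  Note first that $m(s)\le1/C$ for all $s$. Indeed, on $(1,C)$ we have by \eqref{e:kappa}
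  $$
    (m^{p-1})'=\frac{1-m^{p-1}g'}g=\frac{1-r^{p-1}\kappa(r)}g\ge0,
  $$
  while $m=0$ on $(0,1]$ and $m(s)=1/s$ on $[C,\infty)$. Hence $v>m(s)$ for all $s$.

  Now differentiate \eqref{e:q} at $s\notin\{1,C\}$. The terms containing $m'$ add up to
  $m'(1-s+gm^{p-1})$, which is zero. So
  \begin{equation}\label{e:dq}
    \partial_sq_s(v)=(v-m)-\frac{g'}p\,(v^p-m^p).
  \end{equation}
  Let $s<C$. The right-hand side is concave in $v$. It vanishes at $v=m$ and, since
  $g'=s^{p-1}\kappa(r)$, also at $v=1/s>m$. It is therefore non-negative for
  $m\le v\le1/s$ and non-positive for $v\ge1/s$. If $s>C$, then
  $g'\ge s^{p-1}=m^{1-p}$ and $v^p-m^p\ge pm^{p-1}(v-m)>0$, so \eqref{e:dq} is
  non-positive. Thus the continuous function $s\mapsto q_s(v)$ is non-decreasing on
  $(0,1/v]$ and non-increasing on $[1/v,\infty)$. Its maximum is $w(v)$.
\end{proof}

\begin{prop}\label{p:upper}
  For every $s\in[1,C]$,
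  \begin{equation}\label{e:lines}
    D_\alpha\le sB_\alpha+1-s\,w(1/s).
  \end{equation}
  In particular, $D_\alpha\le CB_\alpha$.
\end{prop}

\begin{proof}
  Proposition~\ref{p:verify} with $c=1/s$, the bound $w(v)\le v$ and \eqref{e:terminal}
  give $w(1/s)\le(1-D_\alpha)/s+B_\alpha$. For $s=C$ we have $s\,w(1/s)=1$.
\end{proof}

To obtain equality, $cZ$ should jump only between points at which one curve $q_s$ touches
$w$, that is, from $1/s$ to $m(s)$. This determines the example in the next proof.

\begin{prop}\label{p:lower}
  Let $1<s_0<C$. There is a sequence of binary models along which
  $$
    D_\alpha-s_0B_\alpha\to1-s_0\,w(1/s_0)>0 .
  $$
  Hence no constant smaller than $C$ works for all binary models.
\end{prop}

\begin{proof}
  The function $r$ is continuous and bounded away from $1$ on $(0,s_0]$. So
  $$
    \sigma(s)=\exp\bigg(-\int_s^{s_0}\frac{p\,du}{u\,(1-r(u)^p)}\bigg)
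  $$
  is an increasing $C^1$ bijection from $(0,s_0]$ onto $(0,1]$. Define a continuous
  function $\ell$ by $\ell(\sigma(s))=r(s)^p$ and $\ell(0)=0$. A change of variables gives
  $$
    G(\sigma(s))=\exp\bigg(-\int_s^{s_0}\frac{p\,r(u)^p\,du}{u\,(1-r(u)^p)}\bigg)
    =\sigma(s)\Big(\frac{s_0}s\Big)^p .
  $$
  Thus $(\ell(t)G(t)/t)^\alpha=s_0m(s)$ at $t=\sigma(s)$. By Lemma~\ref{l:jump}, the
  models of Section~\ref{sec-3} satisfy
  \begin{equation}\label{e:limit}
    \frac{1-D_\alpha}{s_0}+B_\alpha\to
    \int_0^{s_0}\Big(m+1-r-\frac{1-r^p}p\Big)\sigma'(s)\,ds .
  \end{equation}
  Let $V(s)=w(1/s)=q_s(1/s)$. Since \eqref{e:dq} vanishes at $v=1/s$, we have for
  $s\in(0,s_0)$, $s\ne1$,
  $$
    V=m+1-r-gs^{-p}\,\frac{1-r^p}p,\qquad V'=-\frac{1-gs^{-p}}s,\qquad
    \frac\sigma{\sigma'}=s\,\frac{1-r^p}p .
  $$
  Consequently the integrand in \eqref{e:limit} is $(\sigma V)'$. As $V$ is bounded and
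  continuous and $\sigma(0+)=0$, the integral equals $V(s_0)=w(1/s_0)$. By
  Lemma~\ref{l:w} this is less than $1/s_0$, and the claim follows.
\end{proof}

\section{Proofs of Theorems~\ref{t:1} and \ref{t:2}}\label{sec-5}

From now on $\alpha=\frac12$ and $p=2$.

\begin{proof}[Proof of Theorem~\ref{t:1}]
  By Theorem~\ref{t:3} it suffices to show that $C_{1/2}=C_*$. Problem \eqref{e:ode} reads
  $$
    g'=\frac{2s}{1+r},\qquad r=\frac{s(s-1)}g,\qquad g(1)=1 .
  $$
  For $\xi\ge0$ let $\rho(\xi)=e^{\xi^2/2}\big(1+\int_0^\xi e^{-t^2/2}\,dt\big)$. Then
  $$
    \rho(0)=1,\qquad\rho'=1+\xi\rho,\qquad\rho''=\rho+\xi\rho'\ge1,
  $$
  so $\rho'$ is an increasing bijection from $[0,\infty)$ onto $[1,\infty)$. Put
  $s=\rho'(\xi)$ and $g=\rho(\xi)^2$. Then $g=1$ at $s=1$, and
  $$
    r=\frac{\rho'\cdot\xi\rho}{\rho^2}=\frac{\xi\rho'}\rho,\qquad
    \frac{dg}{ds}=\frac{2\rho\rho'}{\rho+\xi\rho'}=\frac{2s}{1+r}.
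  $$
  This is therefore the solution. The function $\xi\rho'-\rho$ has derivative
  $\xi\rho''$ and increases strictly from $-1$ to $\infty$. Its zero $\xi_*$ is the only
  point at which $r=1$, and it is also the point at which $\rho(\xi)/\xi$ is minimal.
  Hence $C_{1/2}=\rho'(\xi_*)=\rho(\xi_*)/\xi_*=C_*$.
\end{proof}

\begin{remark}
  Numerically, $\xi_*=0.8140\ldots$ Since $q_s(v)=v-\frac12g\,(v-m)^2$ for $s\ge1$,
  inequality \eqref{e:lines} becomes
  $$
    H^2(P,Q)\le\rho'(\xi)\,B+\frac{(\rho(\xi)-\xi\rho'(\xi))^2}{2\rho'(\xi)},
    \qquad0\le\xi\le\xi_* .
  $$
  By Proposition~\ref{p:lower} the additive term is optimal for every $0<\xi<\xi_*$.
\end{remark}

For Theorem~\ref{t:2} we need a second admissible function.

\begin{lemma}\label{l:w2}
  Let $0<x<1$, $k_0=\frac12(1-x)$ and $k_1=k_0e^x$. There is an admissible function $w$
  such that $w(v)\le\min\{k_0,k_1v^2\}$ for all $v\ge0$, and
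  \begin{equation}\label{e:w2}
    w(c)=k_1c^2-\frac{(1-y)^2}{2y}\qquad\text{if }\ c=\sqrt{e^{-y}/y},\quad x\le y\le1 .
  \end{equation}
\end{lemma}

\begin{proof}
  The map $\nu\mapsto\nu e^{\nu^2/2}$ is increasing and sends $[\sqrt x,1]$ onto
  $[s_1,s_2]$, where $s_1=\sqrt{xe^x}$ and $s_2=\sqrt e$. Define
  $$
    q_s(v)=
    \begin{cases}
      k_0-\frac12(sv-1)^2, & 0<s\le s_1,\\[3pt]
      k_1v^2-\frac12\big(e^{\nu^2/2}v-\nu\big)^2, & s=\nu e^{\nu^2/2}\in[s_1,s_2],\\[3pt]
      k_1v^2-\frac12(sv-1)^2, & s\ge s_2 .
    \end{cases}
  $$
  Expanding the squares, we see that the formulas agree at $s_1$ and at $s_2$, and that
  the coefficient of $v$ is always $s$. The coefficient of $v^2$ is negative, since
  $2k_1<e^x$. Let $w(v)=q_{1/v}(v)$ and $w(0)=0$. Then $w$ is continuous,
  $w(v)=k_1v^2$ for $v\le1/s_2$, and $w(v)=k_0$ for $v\ge1/s_1$. Between these points
  $w$ is given by \eqref{e:w2} with $y=\nu^2$.

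  We check that $q_s(v)\le w(v)$. In the first and third case
  $\partial_sq_s(v)=v(1-sv)$, and in the second case
  $$
    \partial_\nu q_s(v)=\big(e^{\nu^2/2}v-\nu\big)(1-sv).
  $$
  If $v\ge1/s_2$, then $e^{\nu^2/2}v\ge e^{(\nu^2-1)/2}\ge\frac12(1+\nu^2)\ge\nu$. So all
  three derivatives are non-negative multiples of $1-sv$, and $q_s(v)$ is maximal at
  $s=1/v$. If $v\le1/s_2$, then $q_s(v)\le k_1v^2=w(v)$ is clear for $s\ge s_1$. For
  $s\le s_1$ we have $sv\le s_1v\le1$, and so $q_s(v)\le q_{s_1}(v)\le w(v)$. Hence $w$ is
  admissible.

  The bound $w(v)\le k_1v^2$ is clear for $v\le1/s_1$. It extends to larger $v$ because
  $w$ is constant there. On $[1/s_2,1/s_1]$ the bound $w\le k_0$ is, by \eqref{e:w2},
  equivalent to
  $$
    (1-x)(e^{x-y}-y)\le(1-y)^2,\qquad x\le y\le1 .
  $$
  This is an equality for $x=y$, and the derivative of the left-hand side in $x$ is
  $y-xe^{x-y}\ge0$ for $x\le y$. Finally, $w(v)\le w(1/s_2)\le k_0$ for $v\le1/s_2$.
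\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
  (a) By continuity we may assume that $0<x<1$. Take $w$ and $c$ from Lemma~\ref{l:w2}.
  We use $w\le k_0$ on $A$ and $w(v)\le k_1v^2$ on $A^c$. Then
  Proposition~\ref{p:verify} and \eqref{e:terminal} give
  $$
    k_1c^2-\frac{(1-y)^2}{2y}\le k_0P(A)+k_1c^2\big(1-Q(A)\big)+B,
  $$
  which is \eqref{e:test}.

  For the converse let $a\in(0,1)$ and $\lambda>0$. Consider the models of
  Section~\ref{sec-3} with $A=\{J\le na\}$ and
  $$
    \ell(t)=1\quad(t\le a),\qquad\ell(t)=\Big(\frac t{t+\lambda}\Big)^2\quad(t>a).
  $$
  Put $x=a/(a+\lambda)$ and $y=1/(1+\lambda)$. Every pair $0<x<y<1$ arises in this way,
  and $\lambda=(1-y)/y$. We have
  $$
    \int_a^1\frac{t\,dt}{(t+\lambda)^2}=\log\frac{1-x}{1-y}-(y-x),\qquad
    \int_a^1\frac{\lambda^2\,dt}{(t+\lambda)^2}=\lambda(y-x).
  $$
  So Lemma~\ref{l:jump} yields
  \begin{equation}\label{e:triple}
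    P(A)\to\frac{\lambda x}{1-x},\qquad Q(A)\to\frac{1-y}{1-x}\,e^{y-x},\qquad
    2B\to\lambda(y-x).
  \end{equation}
  The right-hand side of \eqref{e:test} tends to
  $\lambda-\lambda x-\lambda(1-y)=\lambda(y-x)$, as required. For fixed $a$, the limit
  $G(a)$ of $Q(A)$ is continuous in $\lambda$. It tends to $a$ as $\lambda\to0$ and to $1$
  as $\lambda\to\infty$, so it takes every value $b\in(a,1)$.

  \medskip\noindent
  (b) Write $d=\delta(P,Q)$ and choose $A$ with $Q(A)-P(A)=d$. If $d\le\delta_0$, take
  \begin{equation}\label{e:choice-1}
    y=\frac1{1+d}\in[\omega,1],\qquad x=y+\log y\in[0,y].
  \end{equation}
  Then $e^{x-y}=y$ and $(1-y)/y=d$, and \eqref{e:test} becomes
  $2B\ge(y-x)d=d\log(1+d)$. If $d\ge te^{1-t}$ for some $t\in[1-\omega,1)$, take
  \begin{equation}\label{e:choice-2}
    y=1-t\in(0,\omega],\qquad x=0 .
  \end{equation}
  Then $e^{-y}/y\ge1$, and \eqref{e:test} gives
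  $$
    2B\ge\frac{e^{-y}d-t^2}y\ge\frac{t-t^2}y=t .
  $$
  This proves $\Psi(d)\le2B$ for $\delta_0\le d<1$ and, on letting $t\to1$, for $d=1$.

  The set of limits of triples $(P(A),Q(A),2B)$ along binary models is closed. It
  therefore contains the points in \eqref{e:triple} also for $x=0$. For $0<d<1$, insert
  \eqref{e:choice-1} if $d\le\delta_0$, and \eqref{e:choice-2} with $te^{1-t}=d$
  otherwise. In both cases we obtain models with $Q(A)-P(A)\to d$ and $2B\to\Psi(d)$. By
  closedness the same holds for $d=0$ and $d=1$. Along these models
  $$
    Q(A)-P(A)\le\delta(P,Q)\qquad\text{and}\qquad\Psi(\delta(P,Q))\le2B,
  $$
  so $\delta(P,Q)\to d$.

  \medskip\noindent
  (c) By (b), the best constant is the supremum of $2d^2/\Psi(d)$ over $0<d\le1$. On
  $(0,\delta_0]$ this ratio is $2d/\log(1+d)$, which is increasing. For $d=te^{1-t}$ with
  $1-\omega\le t\le1$ it is $2te^{2-2t}$. Since $1-\omega<\frac12$, the supremum is
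  attained at $t=\frac12$ and equals $e$.
\end{proof}

\begin{remark}
  (a) If $B<\frac12$, then \eqref{e:test} with $x=0$ and $y=1-2B$ shows that the part of
  $Q$ which is singular with respect to $P$ has mass at most $2Be^{1-2B}$.

  \medskip\noindent
  (b) Suppose that independent observations with law $\mu$ (under $P$) or $\mu'$ (under
  $Q$) are taken up to a stopping time $N$. Then $B=\E_P[N]\,H^2(\mu,\mu')$. If $A$ is the
  event that a test decides for $\mu'$, then \eqref{e:test} bounds $\E_P[N]$ from below in
  terms of the two error probabilities. This is a counterpart of Wald's bound \cite{Wa},
  and it remains informative when the relative entropy of $\mu$ with respect to $\mu'$ is
  infinite.
\end{remark}

\end{document}
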